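\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\sT}{\mathsf T}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}}
\allowdisplaybreaks

\begin{document}
\title{\bf The balance between diffusion and absorption\\ in parabolic equations of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q>1$, $h\ge0$, $H(t)=\int_0^th>0$, and let $\cA$ be an elliptic operator or system of order $2m$. We ask whether solutions of $\partial_tu+\cA u+h(t)|u|^{q-1}u=0$ with very large data concentrated at the origin stay bounded near the other points of the initial plane. They do if $\int_0\big(t^{-1}\ln(1/H(t))\big)^{1-1/(2m)}dt$ converges, even when the coefficients are only measurable. If the integral diverges and the coefficients are constant, every solution with $L^2$ data is a limit of such solutions. For $\cA=(-\Delta)^m$ and regular $h$, the same integral decides the behaviour of the fundamental solutions with data $k\delta_0$ as $k\to\infty$, and we find the radius of their saturated zone with the exact constant. The proofs do not use the maximum principle.
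\end{abstract}

\section{Introduction}

Let $q>1$ and let $h\in L^1(0,1)$ be nonnegative, with $H(t)=\int_0^th(s)\,ds>0$ for $t>0$. In the equation
\begin{equation}\label{heat}
\partial_tu-\Delta u+h(t)|u|^{q-1}u=0\quad\text{in }Q=\R^N\times(0,1),
\end{equation}
the absorption keeps solutions below $U_h(t)=((q-1)H(t))^{-1/(q-1)}$, while the diffusion spreads their large values. If $h$ is very flat at $t=0$, the ceiling $U_h$ is so high that a singularity can travel along the initial plane. Let $u_k$ be the solution with data $k\delta_0$, and $u_\infty=\lim_{k\to\infty}u_k$. Marcus and V\'eron \cite{MV} showed that $u_\infty=U_h$ when $h(t)=e^{-\kappa/t}$. Shishkov and V\'eron \cite{SV} obtained the following result in the opposite direction.

\begin{theorem}[\cite{SV}]\label{T0}
Let $h(t)=e^{-\omega(t)/t}$ with $\omega$ continuous and nondecreasing. If $\int_0^1\sqrt{\omega(t)}\,dt/t<\infty$, then $u_\infty(x,t)\to0$ as $t\to0$ for every $x\ne0$.
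\end{theorem}

For potentials that degenerate in the space variable, Marcus and Shishkov \cite{MS1,MS2} proved that Dini conditions are both necessary and sufficient, and they point out in \cite{MS1} that their methods apply to \eqref{heat} as well. These works concern scalar equations of second order, for which lower bounds come from comparison. For equations of higher order, singular initial data are studied in \cite{GS} when the absorption does not degenerate, and in \cite{Ga} when $h(t)=t^\alpha$. We know of no earlier criterion for flat $h$ in that setting.

Here we determine the threshold for every order. We consider
\begin{equation}\label{eq}
\partial_tu+\cA u+h(t)|u|^{q-1}u=0,\qquad
\cA u=\sum_{|\alpha|,|\alpha'|\le m}(-1)^{|\alpha|}D^\alpha\big(\mathbf a_{\alpha\alpha'}(x,t)D^{\alpha'}u\big),
\end{equation}
where $u:Q\to\R^d$. The $\mathbf a_{\alpha\alpha'}$ are bounded measurable $d\times d$ matrices, and G\aa rding's inequality holds for some $\nu>0$ and almost every $t$:
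\begin{equation}\label{gar}
\langle\cA z,z\rangle\ge\nu\|z\|_{H^m}^2-\nu^{-1}\|z\|^2\qquad\forall z\in H^m(\R^N;\R^d).
\end{equation}
Throughout, $\|\cdot\|$ is the $L^2$ norm and $u[f]$ is the solution with data $f\in L^2$. For a family of solutions $(u_k)$, let $\cS$ be the set of points $x$ such that
$$\limsup_{k\to\infty}\ \sup_{0<t<\eps}\|u_k(t)\|_{L^2(B_\eps(x))}=\infty\qquad\forall\eps>0 .$$
We speak of \emph{single-point initial blow-up} if $\cS\subset\{0\}$, and of \emph{complete initial blow-up} if $\cS=\R^N$. Finally we put
\begin{equation}\label{D}
\theta=\frac1{2m},\qquad L(t)=\ln\Big(e+\frac1{H(t)}\Big),\qquad
\cD(t)=\int_0^t\Big(\frac{L(s)}s\Big)^{1-\theta}ds .
\end{equation}

\begin{theorem}\label{T1}
Assume $\cD(1)<\infty$. There are $C,c>0$, depending only on $\cA$ and $q$, with the following property. If $f\in L^2$ is supported in a closed set $K$, $x_0\in\R^N$, $0<t\le1$ and $r\ge C\cD(t)$, then
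\begin{equation}\label{univ}
\|u[f](t)\|_{L^2(\{x\in B_1(x_0):\,\dist(x,K)>r\})}\le C\exp\Big(-c\big(r^{2m}/t\big)^{\frac1{2m-1}}\Big).
\end{equation}
In particular, $(u[f_k])$ has single-point initial blow-up whenever the supports of the $f_k$ shrink to the origin.
\end{theorem}

The hypothesis holds if $h(t)\ge\exp(-\omega(t)t^{-1/(2m-1)})$ with $\int_0^1\omega^{1-\theta}dt/t<\infty$, whether or not $\omega$ is monotone (Corollary \ref{cor}). Thus Theorem \ref{T0} is contained in the case $\cA=-\Delta$. The next theorem shows that the hypothesis is necessary for every $h$. When it fails, the solutions lose all memory of the support of their data.

\begin{theorem}\label{T2}
Assume that $\cA$ has constant coefficients and $\cD(1)=\infty$.
\begin{enumerate}
\item[1)] For every $\varphi\in L^2$ there are $f_k\in C_0^\infty(B_{1/k})$ such that $u[f_k]\to u[\varphi]$ in $C([\tau,1];L^2)$ for all $\tau>0$.
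\item[2)] There are $f_k\in C_0^\infty(B_{1/k})$ such that $(u[f_k])$ has complete initial blow-up.
\end{enumerate}
\end{theorem}

The data in Theorem \ref{T2} are built for the purpose. The original question, about the data $k\delta_0$, is more delicate when $m\ge2$: the solutions oscillate, and one must rule out that the absorption cancels their outgoing tail. We answer it under the assumption
\begin{equation}\label{reg}
h=e^{-(q-1)\Lambda},\quad\Lambda\in C^2((0,1]),\quad a:=-\Lambda'>0,\quad
\lim_{t\to0}\frac{ta'(t)}{a(t)}=-1-\beta,\quad\beta>0 .
\end{equation}
Some assumption is needed here, even for $m=1$; see the remark at the end of \S4.

\begin{theorem}\label{T3}
Let $d=1$, $\cA=(-\Delta)^m$, and assume \eqref{reg}. Then the solution $u_k$ with data $k\delta_0$ exists for every $k>0$.
\begin{enumerate}
\item[1)] If $\cD(1)=\infty$, then $(u_k)$ has complete initial blow-up.
\item[2)] If $\cD(1)<\infty$, then $(u_k)$ has single-point initial blow-up. Moreover, let
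\begin{gather*}
\cR(t)=2m\Big((2m-1)\sin\frac\pi{4m-2}\Big)^{\theta-1}\int_0^ta(s)^{1-\theta}ds,\\
\mu_k(t,\lambda)=\frac{\ln\|u_k(t)\|_{L^2(\{|x|>\lambda\cR(t)\})}}{\ln U_h(t)} .
\end{gather*}
Then $\lim_{t\to0}\limsup_{k\to\infty}|\mu_k(t,\lambda)-1|=0$ if $0\le\lambda<1$, whereas $\limsup_{t\to0}\limsup_{k\to\infty}\mu_k(t,\lambda)<1$ if $\lambda>1$.
\end{enumerate}
\end{theorem}

For example, if $h(t)=\exp\big(-t^{-1/(2m-1)}\ln^{-p}(e/t)\big)$ near $t=0$, the blow-up of $(u_k)$ is single-point for $p>2m/(2m-1)$ and complete otherwise.

The proof of Theorem \ref{T1} combines the iteration over doubly exponential levels of \cite{SV} with the exponential weights of Davies \cite{Da}. Theorem \ref{T2} rests on an explicit approximation lemma, which is a dual relative of Levinson's gap theorem \cite{Le}. For Theorem \ref{T3} we regard $u_k/U_h$ as a front that invades an unstable state with growth rate $a(t)$; then $\cR'$ is its linear spreading speed in the sense of \cite{vS}. The replacement of the saturated zone by a Dirichlet boundary comes from the theory of the Fisher--KPP equation \cite{HNRR}, where slowly varying coefficients are known to produce an Airy scale \cite{NRR,MZ}. Autonomous fronts without a maximum principle are treated in \cite{AS}, under spectral assumptions on a travelling wave. Our argument needs no travelling wave. It uses only the monotonicity of the absorption in weighted $L^2$ spaces and the spectral gap of a complex Airy operator.

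In \S2 we collect the energy estimates and prove Theorem \ref{T2}. Theorem \ref{T1} is proved in \S3, and \S4 is devoted to Theorem \ref{T3}.

\section{Complete initial blow-up for systems with constant coefficients}

We begin with facts that hold for every $\cA$ as in \eqref{eq}--\eqref{gar}. For $f\in L^2$, the monotonicity method \cite[Ch.~2]{Li} gives a unique solution $u[f]\in C([0,1];L^2)\cap L^2(0,1;H^m)$ with $h|u|^{q+1}\in L^1(Q)$. Since $h$ does not depend on $x$, energy identities in this class are justified by mollifying in $x$.

\begin{lemma}\label{energy}
Let $b\ge1$ and let $\psi$ be smooth, with $|D^\alpha\psi|\le b^{|\alpha|}$ for $1\le|\alpha|\le m$. Let $u$ solve \eqref{eq} on $[s,1]$, let $w$ solve it with a right-hand side $F$, and put $z=e^\psi(u-w)$. If $z(s)\in L^2$ and $e^\psi F\in L^1(s,1;L^2)$, then
\begin{multline}\label{en1}
\frac12\frac d{dt}\|z\|^2+\frac\nu2\|z\|_{H^m}^2
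+h\int e^{2\psi}\big(|u|^{q-1}u-|w|^{q-1}w\big)\cdot(u-w)\,dx\\
\le Cb^{2m}\|z\|^2+\|e^\psi F\|\,\|z\| .
\end{multline}
The integral is nonnegative, and therefore
\begin{equation}\label{en2}
\|z(t)\|\le e^{Cb^{2m}(t-s)}\Big(\|z(s)\|+\int_s^t\|e^\psi F\|\Big).
\end{equation}
\end{lemma}

\begin{proof}
Assume first that $\psi$ is bounded above, and test the difference of the equations with $e^\psi z$. By Leibniz' rule, $\langle\cA(e^{-\psi}z),e^\psi z\rangle$ differs from $\langle\cA z,z\rangle$ by at most
$$C\sum_{i,j\le m,\ i+j<2m}b^{2m-i-j}\|\nabla^iz\|\,\|\nabla^jz\|\le\frac\nu2\|z\|_{H^m}^2+Cb^{2m}\|z\|^2,$$
where we used interpolation and Young's inequality. Now apply \eqref{gar}. In general, replace $\psi$ by $-\ln(e^{-\psi}+\eps)$ and let $\eps\to0$.
\end{proof}

The function $L\ge1$ is continuous and nonincreasing, with $L(0+)=\infty$. For $\lambda\ge L(1)$ let $\sT(\lambda)=\min\{t:L(t)\le\lambda\}$, so that $s<\sT(\lambda)$ if and only if $L(s)>\lambda$. Summing a geometric series under the integral sign, we get
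\begin{equation}\label{series}
\sum_{j\ge0}(2^j\lambda)^{1-\theta}\sT(2^j\lambda)^\theta
=\theta\int_0^{\sT(\lambda)}\sum_{j\ge0,\ 2^j\lambda<L(s)}(2^j\lambda)^{1-\theta}s^{\theta-1}ds\asymp\cD(\sT(\lambda)).
\end{equation}

In the rest of this section the coefficients are constant. The semigroup $S(t)=e^{-t\cA}$ is the convolution with a matrix $E(\cdot,t)$ which satisfies \cite[Ch.~9]{Fr}
\begin{equation}\label{kernel}
|D^\alpha E(x,t)|\le C_\alpha t^{-(N+|\alpha|)\theta}\exp\Big(-c\big(|x|^{2m}/t\big)^{\frac1{2m-1}}\Big),\qquad0<t\le1 .
\end{equation}

\begin{lemma}\label{move}
Assume $\cD(1)=\infty$, and let $y\in\R^N$ and $\eps,\sigma>0$. There is a finite linear combination $P$ of translations by vectors of $B_\eps(y)$ such that
$$\|(I-P)S(t)\|_{L^p\to L^p}\le\eps e^{\sigma L(t)}\qquad\text{for }0<t\le1,\ 1\le p\le\infty .$$
\end{lemma}

\begin{proof}
We may assume $y\ne0$. In this proof, norms are operator norms on $L^p$. If $T$ is a translation of length $b$, then \eqref{kernel} gives $\|(I-T)S(t)\|\le C_1bt^{-\theta}$. Hence
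\begin{equation}\label{diff}
\|(I-T)^nS(t)\|\le\big(C_1b(n/t)^\theta\big)^n .
\end{equation}
Fix an integer $M>|y|/\eps$ and $\lambda\ge L(1)$ with $\sigma\lambda\ge1+M\ln9$. Put $n_j=2^j$ and $t_j=\sT(\lambda n_j)$. By \eqref{series}, $\sum n_j^{1-\theta}t_j^\theta=\infty$. Thus for every $J$ there are $J'$ and numbers $b_j$ with
$$0\le b_j\le\frac{(t_j/n_j)^\theta}{e\,9^MC_1},\qquad\sum_{j=J}^{J'}Mn_jb_j=|y| .$$
Let $T_j$ be the translation by $b_jy/|y|$, and set
$$P_j=\sum_{i<n_j}\binom{Mn_j}i(I-T_j)^iT_j^{Mn_j-i},\qquad P=P_J\cdots P_{J'} .$$
Only powers $T_j^l$ with $(M-1)n_j<l\le Mn_j$ occur in $P_j$. So $P$ involves only translations by vectors of the segment $[(1-1/M)y,y]\subset B_\eps(y)$.

Expanding $I=(T_j+(I-T_j))^{Mn_j}$, we find $I-P_j=(I-T_j)^{n_j}P_j'$, where $P_j$, $I-P_j$ and $P_j'$ all have norm at most $3^{Mn_j}$. Also $\|P_J\cdots P_{j-1}\|\le3^{Mn_j}$. Write
$$(I-P)S(t)=\sum_{j=J}^{J'}P_J\cdots P_{j-1}(I-P_j)S(t).$$
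If $t\ge t_j$, the $j$-th term has norm at most $e^{-n_j}$, by \eqref{diff}. If $t<t_j$, then $L(t)>\lambda n_j$, and the norm is at most $C9^{Mn_j}\le Ce^{\sigma L(t)-n_j}$. The lemma follows by taking $J$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
1) By \eqref{en2} with $\psi=0$, we may assume $\varphi\in C_0^\infty$. Given $\eps\in(0,1)$, split $\varphi$ into finitely many smooth pieces supported in balls of radius $\eps/2$. Move each piece to the origin by Lemma \ref{move}, applied with $\sigma=1/(2q)$ and a sufficiently small tolerance. We obtain $f\in C_0^\infty(B_\eps)$ with
$$\|S(t)(f-\varphi)\|_{L^p}\le\eps e^{L(t)/(2q)}\qquad\text{for }p=2\text{ and }p=2q .$$
Each of the functions $w=S(t)f$ and $w=S(t)\varphi$ solves \eqref{eq} with right-hand side $F=h|w|^{q-1}w$, and
$$\int_0^\tau\|F\|\,dt\le C\int_0^\tau h\,(e+1/H)^{1/2}dt\le C\sqrt{H(\tau)},$$
with $C$ independent of $\eps$. Applying \eqref{en2} on $[0,\tau]$ and then on $[\tau,1]$ gives
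$$\sup_{\tau\le t\le1}\|u[f](t)-u[\varphi](t)\|\le C\sqrt{H(\tau)}+C\eps e^{L(\tau)/(2q)} .$$
It remains to let $\eps\to0$ and then $\tau\to0$.

2) Take $\varphi_k\in L^2$ with $|\varphi_k|=k$ on $B_k$, and $\tau_k\in(0,1/k)$ with $\|u[\varphi_k](\tau_k)-\varphi_k\|\le1$. By 1) there is $f_k\in C_0^\infty(B_{1/k})$ with $\|u[f_k](\tau_k)-\varphi_k\|\le2$.
\end{proof}

\section{Single-point initial blow-up for systems with measurable coefficients}

\begin{proof}[Proof of Theorem \ref{T1}]
Put $u=u[f]$, $\psi_0=-\sqrt{1+|x-x_0|^2}$ and $\|z\|_*=\|e^{\psi_0}z\|$.

\step{Step 1. The universal bound.}
Let $Y=\|u\|_*$. By \eqref{en1} with $w=0$ and H\"older's inequality, $\frac12(Y^2)'+chY^{q+1}\le CY^2$. We integrate this, and then use \eqref{en1} again on $[t,1]$. For some $C_2\ge1$ we obtain
\begin{equation}\label{KO}
\|u(t)\|_*+\Big(\int_t^1\|e^{\psi_0}u\|_{H^m}^2\Big)^{1/2}\le CU_h(t)\le e^{C_2L(t)} .
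\end{equation}

\step{Step 2. One shift of the exterior domain.}
Let $I(t,r)=\|u(t)\mathbf 1_{\{\dist(\cdot,K)>r\}}\|_*$. Take $r\ge0$, $\kappa\ge1$ and $l\ge4/\kappa$. Mollify the $1$-Lipschitz function
$$\max\{-l/2,\ \min\{0,\ \dist(x,K)-r-3l/4\}\}$$
with a kernel supported in $B_{1/\kappa}$, and call the result $\chi$. Then $\chi\le0$ everywhere, $\chi=0$ where $\dist(x,K)>r+l$, and $\chi=-l/2$ where $\dist(x,K)\le r$. Lemma \ref{energy} applies to $\psi=\psi_0+\kappa\chi$ with $b=C\kappa$. For $0\le s\le t\le1$ it yields
\begin{equation}\label{shift}
I(t,r+l)\le e^{C_3\kappa^{2m}(t-s)}\big(I(s,r)+e^{-\kappa l/2}\|u(s)\|_*\big).
\end{equation}

\step{Step 3. Iteration.}
Fix $t$ and $\lambda\ge L(t)$. Put $C_4=C_3+1$, $M=4(C_2+C_4)$, $t_0=t$ and
$$n_j=2^j\lambda,\qquad t_j=\sT(n_j)\quad(j\ge1),\qquad\kappa_j=(n_j/t_j)^\theta,\qquad l_j=Mn_j/\kappa_j .$$
Choose $J$ with $\|f\|_*\le e^{2C_2n_J}$, and redefine $t_{J+1}=0$. By \eqref{KO}, $\|u(t_{j+1})\|_*\le e^{2C_2n_j}$ for $0\le j\le J$. Let $r_j=l_j+\dots+l_J$ and $r_{J+1}=0$. We claim that $I(t_j,r_j)\le e^{-C_4n_j}$. For $j=J+1$ the left-hand side vanishes. If the claim holds for $j+1$, then \eqref{shift} gives
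$$I(t_j,r_j)\le e^{C_3n_j}\cdot2e^{-2C_4n_j}\le e^{-C_4n_j} .$$
Thus $I(t,r_0)\le e^{-\lambda}$, and $r_0\le M\lambda^{1-\theta}t^\theta+C\cD(t)$ by \eqref{series}.

Given $r$, define $\lambda$ by $M\lambda^{1-\theta}t^\theta=r/2$. Since $\cD(t)\ge L(t)^{1-\theta}t^\theta$, we have both $\lambda\ge L(t)$ and $r_0\le r$ as soon as $r/\cD(t)$ exceeds a constant. This proves \eqref{univ}. The last assertion follows because $\cD(t)\to0$ as $t\to0$.
\end{proof}

\begin{corollary}\label{cor}
Estimate \eqref{univ} holds if $h(t)\ge\exp(-\omega(t)t^{-1/(2m-1)})$, where $\omega\ge0$ is measurable and $\int_0^1\omega(t)^{1-\theta}dt/t<\infty$.
\end{corollary}

\begin{proof}
Let $\bar\omega(t)^{1-\theta}$ be twice the mean of $(\omega(s)s^{-1/(2m-1)})^{1-\theta}$ over $(t/2,t)$. By Chebyshev's inequality $H(t)\ge\frac t4e^{-\bar\omega(t)}$, so $L\le C+|\ln t|+\bar\omega$. By Fubini's theorem $\int_0^1(\bar\omega/t)^{1-\theta}dt\le C\int_0^1\omega^{1-\theta}dt/t$. Hence $\cD(1)<\infty$.
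\end{proof}

For equation \eqref{heat}, estimate \eqref{univ} passes to $u_k$ by regularizing the data, and then to $u_\infty$. As $u_\infty$ is subcaloric, it gives the pointwise conclusion of Theorem \ref{T0}.

\section{Fundamental solutions of the polyharmonic heat equation with absorption}

In this section $d=1$, $\cA=(-\Delta)^m$, $r=|x|$, and \eqref{reg} holds. Let $\zeta_\eps$, $\eps\le1$, be radial mollifiers. For each $\kappa\ge0$, \eqref{en2} and \eqref{kernel} give
$$\big\|e^{\kappa x_1}\big(u[k\zeta_\eps](t)-kS(t)\zeta_\eps\big)\big\|\le C_{k,\kappa}\int_0^th(s)s^{-C}ds,$$
and the right-hand side tends to $0$ with $t$. It follows from \eqref{en2} that $u[k\zeta_\eps]$ converges in $C([\tau,1];L^2)$ for every $\tau>0$. The limit is the fundamental solution $u_k$. It is radial, it satisfies \eqref{KO} and \eqref{shift}, and
\begin{equation}\label{init}
\|e^{\kappa x_1}(u_k-kE)(t)\|\to0\quad\text{as }t\to0,\qquad\forall\kappa\ge0 .
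\end{equation}
By \eqref{en2}, this property determines $u_k$.

\subsection*{The linear equation}

Put $\vartheta=\pi/(4m-2)$ and
\begin{gather*}
\xi_0=\cot\vartheta,\qquad\gamma=1-i\xi_0,\qquad\Gamma=(\sin\vartheta)^{1-2m},\\
v=2m\Gamma,\qquad a_0=(2m-1)\Gamma,\qquad g=ma_0 .
\end{gather*}
Then $(\xi_0+i)^{2m-1}=i\Gamma$. Let $p(\xi)=(\xi+i)^{2m}-iv\xi+\Gamma$. The real critical points of $\re p$ are the numbers $\cot\alpha$, where $\alpha\in(0,\pi)$ is an odd multiple of $\vartheta$, and the critical values are $\Gamma\pm(\sin\alpha)^{1-2m}$. Therefore
\begin{equation}\label{p}
\begin{gathered}
\re p(\pm\xi_0)=0,\qquad p'(\pm\xi_0)=0,\qquad p''(\xi_0)=2g/\gamma,\\
\re p(\xi)\ge c\,(|\xi|-\xi_0)^2(1+\xi^2)^{m-1}\qquad\forall\xi\in\R .
\end{gathered}
\end{equation}
The symbol of $e^{x_1}\cA e^{-x_1}$ is $P(\xi)=((\xi_1+i)^2+|\xi'|^2)^m$. If $\xi'\ne0$, it equals $(\tilde\xi+i\tilde\kappa)^{2m}$ with $\tilde\xi$ real and $0\le\tilde\kappa<1$. Hence $\re P\ge-\Gamma$, with equality only at $\pm\xi_0e_1$. These minima are nondegenerate, since $\partial P/\partial|\xi'|^2=m\Gamma/\gamma$ at $\xi_0e_1$.

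This has three consequences. First, by Plancherel's theorem,
\begin{equation}\label{exact}
\text{for $\psi=x_1$, inequality \eqref{en2} holds with $\Gamma$ in place of $Cb^{2m}$.}
\end{equation}
Next, shifting the contour in the Fourier integral for $E$ by $i\kappa x/r$ gives
\begin{equation}\label{crude}
|D^\alpha E(x,t)|\le C(1+t^{-C})e^{-\kappa r+\Gamma\kappa^{2m}t},\qquad t>0,\quad\tfrac12\le\kappa\le1,\quad|\alpha|\le2m .
\end{equation}
Finally, let
$$\varkappa=\Big(\frac r{vt}\Big)^{\frac1{2m-1}},\qquad
\Phi(r,t)=a_0\varkappa^{2m}t=\max_{\kappa>0}\,(\kappa r-\Gamma\kappa^{2m}t).$$
The shift by $i\varkappa x/r$ and a dilation give
$$\partial_r^jE=(2\pi)^{-N}\varkappa^{N+j}\int(i\xi_1-1)^j\exp\Big(-\varkappa^{2m}t\,\big[P(\xi)-iv(\xi_1+i)\big]\Big)d\xi .$$
The phase is stationary at $\pm\xi_0e_1$. Laplace's method yields a constant $c_0\ne0$ such that, as $\Phi\to\infty$,
\begin{equation}\label{saddle}
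\partial_r^jE=t^{-N/2}\varkappa^{j-N(m-1)}\Big(\re\big[c_0(-\gamma)^je^{-\gamma\Phi}\big]+O(\Phi^{-1/2}e^{-\Phi})\Big).
\end{equation}

We also need the complex Airy operator (compare \cite{Al})
$$\cK=-\frac g\gamma\,\frac{d^2}{dy^2}+\gamma y\quad\text{on }L^2(0,\infty),$$
with a Dirichlet condition at $0$. Let $0>z_1>z_2>\cdots$ be the zeros of $\Ai$. With principal branches, put
$$\varsigma=(\gamma^2/g)^{1/3},\qquad\phi(y)=\Ai(\varsigma y+z_1),\qquad\langle A\rangle=\int_0^\infty A\phi\,dy .$$
Since $|\arg\varsigma|<\pi/3$, the function $\phi$ and its derivatives decay faster than any exponential.

\begin{lemma}\label{airy}
There holds $\cK\phi=\lambda_1\phi$ with $\lambda_1=|z_1|(g\gamma)^{1/3}$, and $\langle\phi\rangle\ne0$. Moreover,
\begin{gather}
\sup_{\|A\|\le1}\Big\|e^{\lambda_1\tau}e^{-\tau\cK}A-\frac{\langle A\rangle}{\langle\phi\rangle}\phi\Big\|\to0\quad\text{as }\tau\to\infty,\label{gap}\\
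|\langle e^{\gamma\sigma y}\rangle|\ge e^{g\sigma^3/4}\quad\text{for large }\sigma>0.\label{lap}
\end{gather}
\end{lemma}

\begin{proof}
As $\re\gamma>0$, the operator $\cK$ is defined by a coercive sectorial form on $H_0^1\cap L^2(y\,dy)$, a space compactly embedded in $L^2$. So $e^{-\tau\cK}$ is analytic and compact. The $L^2$ solutions of the eigenvalue equation are the multiples of $\Ai(\varsigma(y-\lambda/\gamma))$. Hence the eigenvalues are $|z_j|(g\gamma)^{1/3}$, and their real parts increase strictly.

Rotating the contour, we find $\langle\phi\rangle=\varsigma^{-1}\int_{z_1}^\infty\Ai^2\ne0$. Since $\bar\phi$ is the corresponding eigenfunction of $\cK^*$, the eigenvalue $\lambda_1$ is algebraically simple, and \eqref{gap} follows.

Let $w=\sigma(g\gamma)^{1/3}$. We rotate the contour again and use $\int_\R\Ai(z)e^{wz}dz=e^{w^3/3}$, which holds for $\re w>0$ \cite[9.10.13]{DLMF}. This gives
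$$\varsigma\langle e^{\gamma\sigma y}\rangle=\int_0^\infty\Ai(z+z_1)e^{wz}dz=e^{w^3/3-z_1w}+O(1).$$
Since $\re w^3=g\sigma^3$, we obtain \eqref{lap}.
\end{proof}

\subsection*{The leading edge of the solution}

Define a decay rate $\kappa(t)$ and a large parameter $\ell(t)$ by
$$a_0\kappa^{2m}=a,\qquad\ell^3=\frac{t\kappa^{2m}}{\theta(1+\beta)} .$$
By \eqref{reg}, as $t\to0$,
\begin{equation}\label{scales}
\ell^3\asymp\Lambda\sim\frac{ta}\beta=t^{-\beta+o(1)},\qquad
\frac{\kappa'}\kappa\sim-\frac{\kappa^{2m}}{\ell^3},\qquad\frac{ch}a\le H\le h .
\end{equation}
The lower bound for $H$ comes from integrating over $(t-1/a(t),t)$. In particular $|\ln t|$, $\ln\kappa$ and $\ln U_h-\Lambda$ are all $O(\ln\ell)$. Also, $\cD(1)<\infty$ if and only if $\kappa^{2m-1}$ is integrable, and in that case $\cR(t)=\int_0^tv\kappa^{2m-1}$.

For a fundamental solution $u$, let $f(r,t)=r^{(N-1)/2}u$, extended by $0$ for $r<0$. We define its envelope at time $t$ and radius $X$ by
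$$\cE_{t,X}(y)=\ell^{1/2}e^{-\Lambda(t)+\gamma\ell y}f(X+\ell y/\kappa,t),\qquad y\in\R .$$
The envelopes at two radii are related by
\begin{equation}\label{recentre}
\cE_{t,X'}(y)=e^{-\gamma\kappa(X'-X)}\cE_{t,X}\big(y+\kappa(X'-X)/\ell\big).
\end{equation}
So if $u(t)\ne0$, there is exactly one $X=X(t)$ with $\|\cE_{t,X}\|=1$. We take it as the position of the front, and we put
$$\Pi(t)=|\langle\cE_{t,X(t)}\rangle| .$$
The aim is to show that $\Pi$ stays away from zero. A pair $(t,X)$ is called \emph{admissible} if $\frac12vt\kappa^{2m-1}\le X\le e^{\sqrt\ell}$. In that case $\kappa X\ge c\ell^3$ and $\ln X=o(\ell)$.

\begin{lemma}\label{limit}
Let $0\le b<\tau_0$. Consider a sequence of fundamental solutions and of admissible pairs $(t_1,X_1)$ with $t_1\to0$. Assume that $e^{-by}\cE_{t_1,X_1}\rightharpoonup e^{-by}A_0$ in $L^2(\R)$, with $\langle A_0\rangle\ne0$. Then there are $\tau\in(\tau_0,\tau_0+1)$ and $A\in L^2(0,\infty)$ with $\langle A\rangle\ne0$ such that, for $t_2=t_1+\tau\ell(t_1)^2\kappa(t_1)^{-2m}$ and along a subsequence,
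\begin{equation}\label{onestep}
X(t_2)-X_1\sim\int_{t_1}^{t_2}v\kappa^{2m-1}dt,\qquad
\liminf\Pi(t_2)\ge\frac{|\langle A\rangle|}{2\|A\|} .
\end{equation}
If $b=0$, then $A=e^{-\tau\cK}A_0$.
\end{lemma}

\begin{proof}
We write $\kappa,\ell,\Lambda_1$ for the values at $t_1$ and use the variables
$$s=\ell^2\tau=\kappa^{2m}(t-t_1),\qquad\rho=\ell y=\kappa(r-X_1)-vs,\qquad\eta=y+g\tau^2,$$
with $0\le\tau\le\tau_0+1$. By \eqref{scales},
\begin{equation}\label{taylor}
\frac{\kappa(t)}\kappa=1-\frac{\tau+o(1)}\ell,\qquad
\Lambda(t)=\Lambda_1-a_0s+g\tau^2\ell+o(\ell).
\end{equation}
Set
$$W=e^{-\Lambda_1+a_0s+\rho}f,\qquad
\cE(y,\tau)=\ell^{1/2}e^{-i\xi_0\rho+p(\xi_0)s}\,W,\qquad V=\kappa^{-2m}h|u|^{q-1},$$
so that $\cE(\cdot,0)=\cE_{t_1,X_1}$.

\step{Step 1. The two sides of the parabola $\eta=0$.}
Summing \eqref{KO} over unit balls gives $\|u(t)\|_{L^2(B_{2X_1})}\le e^{\Lambda(t)+o(\ell)}$. By \eqref{taylor}, it follows that $\|e^{-\ell\eta}\cE\|_{L^2(\{\eta<0\})}\le e^{o(\ell)}$. Hence, by admissibility alone,
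\begin{equation}\label{behind}
\|e^{-b'\eta}\cE(\cdot,\tau)\|_{L^2(\{\eta<-\eps\})}\to0\quad\text{uniformly in $\tau$, for all }b'\ge0,\ \eps>0 .
\end{equation}
On the other hand, for $y$ in a bounded set, \eqref{taylor} gives
\begin{equation}\label{ahead}
V=\Theta\,|W|^{q-1},\qquad\Theta=e^{-(q-1)\ell(\eta+o(1))} .
\end{equation}

\step{Step 2. The energy estimate.}
For $r>0$ we have
$$\partial_tf+(-\partial_r^2+c_Nr^{-2})^mf+h|u|^{q-1}f=0,\qquad c_N=(N-1)(N-3)/4 .$$
Let $\chi$ be a smooth cutoff, equal to $0$ on $(-\infty,\frac13]$ and to $1$ on $[\frac12,\infty)$. The real function $Z=\chi(r/X_1)e^{-by}W$ of $(\rho,s)$ satisfies
\begin{equation}\label{Z}
\partial_sZ+p(-i\partial_\rho-ib/\ell)Z+VZ=R_1+R_2 .
\end{equation}
Here $R_1$ collects the terms with negative powers of $r$. Since $\kappa r\ge c\ell^3$ on the support of $Z$, we have $\|R_1\|_{H^{-m}}\le C\ell^{-6}\|Z\|_{H^m}$. The term $R_2$ is the commutator with the cutoff. It is supported where $\rho\le-c\ell^3$, while $s=O(\ell^2)$. So the $H^m$ bound in \eqref{KO} gives $\int\|R_2\|_{H^{-m}}^2ds\le e^{-c\ell^3}$.

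Put $J=\int(|\xi|-\xi_0)^2(1+\xi^2)^{m-1}|\hat Z|^2d\xi$. Then $\|Z\|_{H^m}^2\le C(J+\|Z\|^2)$. By \eqref{p}, Taylor's formula and Young's inequality,
$$\re p(\xi-ib/\ell)\ge c(|\xi|-\xi_0)^2(1+\xi^2)^{m-1}-C\ell^{-2} .$$
We multiply \eqref{Z} by $Z$ and apply Gronwall's lemma on an interval of length $O(\ell^2)$. Since $V\ge0$ and $\|Z(0)\|$ is bounded, we obtain
\begin{equation}\label{Zen}
\sup_s\|Z\|^2+\int J\,ds+\iint VZ^2\,d\rho\,ds\le C .
\end{equation}
Together with \eqref{behind}, this shows that $e^{-by}\cE(\cdot,\tau)$ is uniformly bounded in $L^2(\R)$.

\step{Step 3. The limit equation.}
Let $(y,\tau)$ range over a compact subset of $\{\eta>0\}$. On this set, \eqref{ahead}, \eqref{Zen} and H\"older's inequality give
$$\iint V|W|\,d\rho\,ds\le\Big(\iint VW^2\Big)^{\frac q{q+1}}\Big(\iint\Theta\Big)^{\frac1{q+1}}\le e^{-c\ell} .$$
Also $\int\|R_1+R_2\|_{H^{-m}}ds=O(\ell^{-4})$. Therefore the expression
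$$\partial_\tau\cE+\ell^2\big[p(\xi_0-i\ell^{-1}\partial_y)-p(\xi_0)\big]\cE,$$
tested against $\varphi\in C_0^\infty(\R)$, tends to $0$ in $L^1(d\tau)$ on every closed time interval during which $\operatorname{supp}\varphi$ lies in $\{\eta>0\}$. By \eqref{p}, the operator acting on $\cE$ in the second term converges on test functions to $-(g/\gamma)\partial_y^2$.

By the Arzel\`a--Ascoli theorem and \eqref{behind}, we may thus assume that $e^{-by}\cE(\cdot,\tau)\rightharpoonup e^{-by}B(\cdot,\tau)$ for every $\tau$. The limit is weakly continuous in $\tau$, and
$$B(\cdot,0)=A_0,\qquad\partial_\tau B=\frac g\gamma\,\partial_y^2B\ \text{ in }\{\eta>0\},\qquad B=0\ \text{ in }\{\eta<0\}.$$

If $m\ge2$, let $Z_+$ be the part of $Z$ with positive frequencies; if $m=1$, let $Z_+=Z$. In both cases $|Z|\le2|Z_+|$. Put $\cE_+=\ell^{1/2}e^{-i\xi_0\rho+p(\xi_0)s}Z_+$. For $m\ge2$, the difference $\chi e^{-by}\cE-\cE_+$ has only frequencies below $-\xi_0\ell$, so it tends weakly to $0$. Hence $\cE_+\rightharpoonup e^{-by}B$ for every $\tau$. Moreover,
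\begin{equation}\label{H1}
\int\|\partial_y\cE_+\|^2d\tau\le C\int J\,ds\le C .
\end{equation}
So $e^{-by}B\in L^2(0,\tau_0+1;H^1(\R))$, and $B$ vanishes on $\eta=0$ in the sense of traces.

A direct computation now shows that
$$A(\eta,\tau)=e^{-\gamma\tau\eta+g\gamma\tau^3/3}B(\eta-g\tau^2,\tau)$$
is a weak solution of $\partial_\tau A=(g/\gamma)\partial_\eta^2A-\gamma\eta A$ for $\eta>0$, with $A(0,\tau)=0$. Testing with $\phi$ gives $\langle A(\cdot,\tau)\rangle=e^{-\lambda_1\tau}\langle A_0\rangle\ne0$.

If $b=0$, then $A$ is square integrable in time with values in the form domain of $\cK$ on every interval $[\tau',\tau]$ with $\tau'>0$. Hence $A(\cdot,\tau)=e^{-(\tau-\tau')\cK}A(\cdot,\tau')$. Letting $\tau'\to0$, we get $A(\cdot,\tau)=e^{-\tau\cK}A_0$.

\step{Step 4. The new envelope.}
By \eqref{H1} and Fatou's lemma, we can fix $\tau\in(\tau_0,\tau_0+1)$ and a subsequence along which $\cE_+(\cdot,\tau)$ is bounded in $H^1$. It then converges in $L^2_{\rm loc}$. Write $A=A(\cdot,\tau)$, and let $Y=X_1+(v\tau\ell^2-g\tau^2\ell)/\kappa$ be the radius at which $\eta=0$ at time $t_2$. The definitions and \eqref{taylor} give
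$$\cE_{t_2,Y}(\alpha\eta)=\omega\,e^{-\gamma\tilde\tau\eta+g\gamma\tau^3/3}\,\cE(\eta-g\tau^2,\tau),$$
with constants $\alpha\to1$, $\tilde\tau\to\tau$ and $\omega\in\mathbb C$ such that $\ln|\omega|=o(\ell)$.

We estimate the $L^2$ norm of the right-hand side, divided by $|\omega|$, in three regions. On $\{\eta<-1\}$ it tends to $0$, by \eqref{behind}. On $\{\eta>n\}$ it is at most $Ce^{-(\tau-b)n/2}$. On $[-1,n]$ we use $|\cE|\le2e^{by}|\cE_+|$ and the strong convergence of $\cE_+$. Consequently
$$\omega^{-1}\cE_{t_2,Y}\rightharpoonup A\ne0,\qquad\limsup\|\omega^{-1}\cE_{t_2,Y}\|\le2\|A\| .$$
By \eqref{recentre}, $\kappa(t_2)(X(t_2)-Y)=\ln\|\cE_{t_2,Y}\|=o(\ell)$. Thus $\cE_{t_2,X(t_2)}$ is obtained from $\cE_{t_2,Y}$ by a scalar factor and a translation that tends to $0$. Both relations in \eqref{onestep} follow.
\end{proof}

The next lemma shows that the hypothesis of Lemma \ref{limit} is met at the moment when the saturated zone catches up with the tail of $kE$.

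\begin{lemma}\label{entry}
There are $b>0$ and continuous functions $k(t_1)\to\infty$ and $X_1\sim vt_1\kappa(t_1)^{2m-1}$, as $t_1\to0$, with the following property. For $u=u_{k(t_1)}$, the functions $e^{-by}\cE_{t_1,X_1}$ stay bounded in $L^2(\R)$ as $t_1\to0$, and every weak limit point $e^{-by}A_0$ satisfies $\langle A_0\rangle\ne0$.
\end{lemma}

\begin{proof}
Fix $\sigma\ge1$. Below, $t_1$ is small depending on $\sigma$, and the constants do not depend on $\sigma$. We again write $\kappa,\ell,\Lambda_1$ for the values at $t_1$. We take $\kappa^{-1}$ as the unit of length and $T=\kappa^{2m}t$ as the time, so that $T_1=\kappa^{2m}t_1\asymp\ell^3$. In these units $h$ is multiplied by $\kappa^{-2m}\le1$, and $kE$ becomes $G=k\kappa^NE$.

\step{Step 1. An approximate solution.}
Put $\kappa_0=1-\sigma/\ell$ and $R=v\kappa_0^{2m-1}T_1$, and define
$$X_1=R/\kappa,\qquad M=\ell^{-1/2}X_1^{(1-N)/2}e^{\Lambda_1},\qquad
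k=\kappa^{-N}MT_1^{N/2}e^{\Phi(R,T_1)} .$$
Then $\ln M=\Lambda_1+O(\ln\ell)$, $k\to\infty$, and
\begin{equation}\label{env}
\cE_{t_1,X_1}(y)=M^{-1}(r/R)^{(N-1)/2}e^{\gamma\ell y}u(r,T_1),\qquad r=R+\ell y .
\end{equation}
For $0<T\le T_1$ we now write $s=T_1-T$ and $\rho=r-R+vs$. Since $\Phi(R,T_1)=\kappa_0R-\Gamma\kappa_0^{2m}T_1$, we have
$$\Xi:=k\kappa^NT_1^{-N/2}e^{-\kappa_0r+\Gamma\kappa_0^{2m}T}=Me^{-\kappa_0\rho+(a_0-\delta)s},$$
where $\delta=a_0-v\kappa_0+\Gamma\kappa_0^{2m}\sim g\sigma^2\ell^{-2}$. By \eqref{crude},
\begin{equation}\label{Gcrude}
|D^\alpha G|\le\ell^C(1+T^{-C})\,\Xi,\qquad|\alpha|\le2m .
\end{equation}
Let $\chi_0$ be a smooth cutoff, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and set
$$\chi=\chi_0\big((\sqrt{1+r^2}-R+vs)/\ell\big).$$
As $vT_1-R\asymp\sigma\ell^2$, we have $\chi\equiv1$ for $T\le1$. The function $\chi G$ solves the equation with right-hand side $F_1+F_2$, where
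$$F_1=[\partial_T+\cA,\chi]G,\qquad|F_2|\le h|\chi G|^q .$$
For radial $z$ put $\|z\|_T=e^{\Gamma s-R}\|e^{x_1}z\|$. Integration over spheres gives
\begin{equation}\label{radial}
\|z\|_T^2\asymp\int_0^\infty z^2e^{2(\rho-a_0s)}r^{N-1}(1+r)^{(1-N)/2}dr .
\end{equation}
By \eqref{exact} and \eqref{init},
\begin{equation}\label{duh}
\|u-\chi G\|_{T_1}\le\int_0^{T_1}\big(\|F_1\|_T+\|F_2\|_T\big)dT .
\end{equation}

\step{Step 2. Estimate of the error.}
On the support of $F_2$ we have $\rho\ge\ell-1$ and
$$h\,\Xi^{q-1}\le\ell^C\exp\big(-(q-1)[\kappa_0\rho+\Lambda(t)-\Lambda_1-a_0s]\big).$$
The quantity $\Lambda(t)-\Lambda_1-a_0s=\Lambda(t)-\Lambda_1-a(t_1)(t_1-t)$ is nonnegative, since $\Lambda$ is convex near $0$. By \eqref{scales} it is at least $\Lambda(t)/2$ when $T\le1$, and this absorbs the factor $T^{-C}\le t^{-C}$ in \eqref{Gcrude}. Hence $e^{\rho-a_0s}|F_2|\le\ell^CMe^{-c\rho}$, and $F_2$ contributes $O(Me^{-c\ell})$ to \eqref{duh}.

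The function $F_1$ is supported in $\{\ell-1\le\rho\le2\ell,\ T\ge1\}$, where
$$e^{\rho-a_0s}\,\Xi\le Me^{2\sigma-\delta s} .$$
For $T\le T_1/2$ we have $\delta s\ge c\ell$. By \eqref{Gcrude}, these times also contribute $O(Me^{-c\ell})$.

Let $T\ge T_1/2$. On the support of $F_1$ we then have $r\asymp R\asymp\ell^3$ and $\varkappa=1+O(\sigma/\ell)$. By \eqref{saddle} and the definition of $\Phi$ as a maximum, $|\partial_r^jG|\le C\,\Xi$. Therefore
$$F_1=\ell^{-1}\chi_0'\cdot\big(2m(-1)^m\partial_r^{2m-1}G-vG\big)+O(\ell^{-2}\Xi).$$
Now $2m(-1)^m(-\gamma)^{2m-1}=v$. So the leading terms of \eqref{saddle} cancel in the bracket, and $|F_1|\le C\sigma\ell^{-2}\Xi$. Since $\int_0^\infty e^{-\delta s}ds\le C\ell^2\sigma^{-2}$, we conclude that
\begin{equation}\label{err}
\|u-\chi G\|_{T_1}\le Ce^{2\sigma}M\ell^{1/2}R^{(N-1)/4} .
\end{equation}

\step{Step 3. Passage to the limit.}
In \eqref{env}, let $\cE'$ and $\cE''$ be the contributions of $\chi G$ and $u-\chi G$. By \eqref{radial} and \eqref{err},
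$$\int|\cE''|^2\Big(\frac R{1+r}\Big)^{(N-1)/2}dy\le Ce^{4\sigma} .$$
The function $\cE'$ is supported in $y>0$, and $|\cE'|\le C(1+y)^Ce^{\sigma y}$ by \eqref{saddle}. Hence, with $b=\sigma+1$, the function $e^{-by}\cE_{t_1,X_1}$ is bounded in $L^2(-1,\infty)$. On $(-\infty,-1)$ we use \eqref{behind} with $\tau=0$.

For bounded $y$ we have $\Phi(R+\ell y,T_1)=\Phi(R,T_1)+(\ell-\sigma)y+o(1)$. By \eqref{saddle}, the local weak limit points of $\cE'$ are therefore of the form $c'\chi_0(y)e^{\gamma\sigma y}$, with $|c'|=|c_0|/2$ if $m\ge2$ and $|c'|=|c_0|$ if $m=1$. Those of $\cE''$ have $L^2$ norm at most $Ce^{2\sigma}$. By \eqref{lap},
$$|\langle A_0\rangle|\ge\tfrac12|c_0|e^{g\sigma^3/4}-Ce^{2\sigma},$$
which is positive if $\sigma$ was chosen large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
\textit{Step 1. Motion of the front.}
Every large $k$ equals $k(t_1)$ for some $t_1$, and $t_1\to0$ as $k\to\infty$. There is $\eps_0>0$ such that, for all large $k$, some time $t^0\in(t_1,2t_1)$ satisfies
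\begin{equation}\label{start}
\Pi(t^0)\ge\eps_0,\qquad\frac12\le\frac{X(t^0)}{vt^0\kappa(t^0)^{2m-1}}\le2 .
\end{equation}
Otherwise, a sequence of counterexamples with $\eps_0\to0$ and $k\to\infty$ would contradict Lemmas \ref{entry} and \ref{limit}.

We decrease $\eps_0$ so that $\eps_0<|\langle\phi\rangle|/(2\|\phi\|)$. By \eqref{gap} there is $\tau_0>0$ such that $A=e^{-\tau\cK}A_0$ satisfies $|\langle A\rangle|>2\eps_0\|A\|$ whenever $\tau\ge\tau_0$, $\|A_0\|\le1$ and $|\langle A_0\rangle|\ge\eps_0$.

Arguing by contradiction again, we deduce the following from Lemma \ref{limit} with $b=0$. For each $\delta\in(0,\frac12)$ there is $t_*>0$, independent of $k$, such that if $t^j\le t_*$, the pair $(t^j,X(t^j))$ is admissible and $\Pi(t^j)\ge\eps_0$, then some time $t^{j+1}$ satisfies
\begin{equation}\label{iter}
\begin{gathered}
\tau_0<\frac{\kappa(t^j)^{2m}(t^{j+1}-t^j)}{\ell(t^j)^2}<\tau_0+1,\qquad\Pi(t^{j+1})\ge\eps_0,\\
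\Big|X(t^{j+1})-X(t^j)-\int_{t^j}^{t^{j+1}}v\kappa^{2m-1}\Big|\le\delta\int_{t^j}^{t^{j+1}}v\kappa^{2m-1} .
\end{gathered}
\end{equation}
Since $\kappa$ decreases, \eqref{iter} preserves the lower bound in the definition of admissibility. Starting from \eqref{start}, we can therefore iterate as long as $t^j\le t_*$ and $X(t^j)\le e^{\sqrt{\ell(t^j)}}$. The times do not accumulate, because $t^{j+1}-t^j\asymp t^j/\ell(t^j)$.

At each time $t=t^j$ we have $\|\cE_{t,X(t)}\|=1$ and $\Pi(t)\ge\eps_0$. Hence $\|\cE_{t,X(t)}\|_{L^2(0,C)}\ge c$, and so
\begin{equation}\label{large}
\|u_k(t)\|_{L^2(\{X(t)<|x|<X(t)+C\ell/\kappa\})}\ge e^{\Lambda(t)-C\ell(t)},\qquad t=t^j .
\end{equation}

\step{Step 2. The case $\cD(1)=\infty$.}
Now $\int_0\kappa^{2m-1}=\infty$. Given $r_2>0$ and a small $\eps>0$, it follows from Step 1 that for all large $k$ some $t^j<\eps$ satisfies $X(t^j)\ge r_2$. Since $\eps$ is arbitrary and $\Lambda\asymp\ell^3$, \eqref{large} gives
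\begin{equation}\label{far}
\lim_{k\to\infty}\ \sup_{0<t<\eps}\|u_k(t)\|_{L^2(\{|x|>r_2\})}=\infty\qquad\forall\eps,r_2>0 .
\end{equation}

Suppose that some point $x\ne0$ is not in $\cS$. By radial symmetry, $u=u_k$ is then bounded in $L^2$ of a shell $\{r_1<|x|<r_2\}$ with $r_1>0$, uniformly for small $t$ and large $k$. Let $\chi$ be a smooth cutoff, equal to $0$ in $B_{r_1}$ and to $1$ outside $B_{r_2}$. Put $N_0=\|u\|_{L^2(\{|x|>r_1\})}$ and $N_j=\|\chi^j\nabla^ju\|$ for $j\ge1$. Integration by parts gives $N_j^2\le CN_{j-1}(N_j+N_{j+1})$ for $0<j<m$. Hence $N_j\le\eps'N_m+C_{\eps'}N_0$ for $j<m$ and every $\eps'>0$. Multiplying the equation by $\chi^{2m}u$, we get
$$\frac d{dt}\|\chi^mu\|^2\le-2N_m^2+CN_m\sum_{j<m}N_j\le CN_0^2\le C+C\|\chi^mu\|^2 .$$
By \eqref{init}, $\|\chi^mu(t)\|\to0$ as $t\to0$. Gronwall's lemma now contradicts \eqref{far}. As $\cS$ is closed, $\cS=\R^N$.

\step{Step 3. The case $\cD(1)<\infty$.}
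Estimate \eqref{univ} for $u[k\zeta_\eps]$ passes to the limit $\eps\to0$, so the blow-up is single-point.

Fix $\lambda\ne1$ and $\delta<\frac14\min\{1,|1-\lambda|\}$. Take $t$ small, then $k$ large, and let $t^j\le t<t^{j+1}$. Note that $\kappa\cR\ge vt\kappa^{2m}\ge c\Lambda$, whereas $\kappa^{2m}(t^{j+1}-t^j)$ and $\Lambda(t^j)-\Lambda(t^{j+1})$ are $O(\ell^2)=o(\Lambda)$. By \eqref{start} and \eqref{iter}, both $X(t^j)$ and $X(t^{j+1})$ lie between $(1-2\delta)\cR(t)$ and $(1+2\delta)\cR(t)$.

Write $\kappa=\kappa(t^j)$. The definition of $X(t^j)$ and \eqref{en2} with $\psi=\sqrt{1+\kappa^2r^2}$ give
$$\|e^{\kappa r}u_k(t)\|\le\exp\big(\Lambda(t)+(1+2\delta)\kappa\cR(t)+O(\ell^2)\big).$$
This proves the assertion for $\lambda>1$. Together with \eqref{KO}, it also gives $\|u_k(t)\|\le e^{(1+o(1))\Lambda(t)}$.

For $\lambda<1$, apply \eqref{shift} between the times $t$ and $t^{j+1}$, with $K=\{0\}$, $x_0=0$, $r=\lambda\cR(t)$ and $l=(1-\lambda)\cR(t)/2$. By \eqref{large} and \eqref{KO},
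$$e^{\Lambda(t)-C\ell^2}\le\|u_k(t)\|_{L^2(\{|x|>\lambda\cR(t)\})}+Ce^{-c(1-\lambda)\Lambda(t)}U_h(t).$$
Since $\ln U_h\sim\Lambda$, the last term is negligible, and the proof is complete.
\end{proof}

\noindent\textit{Remark.}
Part 1) of Theorem \ref{T3} is false for general $h$, even when $m=1$. Let $q\ge1+2/N$, $s_1=1/4$ and $s_{j+1}=e^{-1/s_j}$. Let $h$ be continuous, supported in the intervals $[s_j/2,s_j]$, with integral $(2^{-j}s_j^{N/2})^{q-1}$ over the $j$-th one. The $u_k$ exist by \cite[Theorem 2.1]{SV}. Since $L\ge c/s_j$ on $(s_{j+1},s_j/2)$, we have $\cD(1)=\infty$.

Put $K_j=\sup_xu_k(x,s_j)/E(x,2s_j)$, so that $K_j\le Ck$. By comparison,
$$u_k(x,s_j)\le U_h(s_j)^{1/3}\big(K_{j+1}E(x,s_j+s_{j+1})\big)^{2/3}\le C2^{j/3}K_{j+1}^{2/3}E(x,2s_j).$$
Hence $K_j\le C2^j$ with $C$ independent of $k$. Thus $u_k(x,t)\le Ct^{-1}E(x,2t)$, and the blow-up is single-point.

\medskip
\noindent\textit{Remark.}
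Several questions are left open. We do not know whether, for $m\ge2$, assumption \eqref{reg} can be weakened in part 1) of Theorem \ref{T3} to $H(t)=O(t^n)$ for all $n$. The proof gives no information on the profile of $u_k$ behind the front, or on the convergence of the whole family $(u_k)$. Finally, we have proved the necessity of $\cD(1)<\infty$ only for constant coefficients.

\begin{thebibliography}{99}

\bibitem{Al} Y. Almog, The stability of the normal state of superconductors in the presence of electric currents, \emph{SIAM J. Math. Anal.} 40 (2008), 824--850.

\bibitem{AS} M. Avery and A. Scheel, Universal selection of pulled fronts, \emph{Commun. Amer. Math. Soc.} 2 (2022), 172--231.

\bibitem{Da} E. B. Davies, Uniformly elliptic operators with measurable coefficients, \emph{J. Funct. Anal.} 132 (1995), 141--169.

\bibitem{Fr} A. Friedman, \emph{Partial Differential Equations of Parabolic Type}, Prentice-Hall, 1964.

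\bibitem{Ga} V. A. Galaktionov, Vast multiplicity of very singular self-similar solutions of a semilinear higher-order diffusion equation with time-dependent absorption, \emph{J. Math. Sci. Univ. Tokyo} 17 (2010), 323--358.

\bibitem{GS} V. A. Galaktionov and A. E. Shishkov, Higher-order quasilinear parabolic equations with singular initial data, \emph{Commun. Contemp. Math.} 8 (2006), 331--354.

\bibitem{HNRR} F. Hamel, J. Nolen, J.-M. Roquejoffre and L. Ryzhik, A short proof of the logarithmic Bramson correction in Fisher--KPP equations, \emph{Netw. Heterog. Media} 8 (2013), 275--289.

\bibitem{Le} N. Levinson, \emph{Gap and Density Theorems}, Amer. Math. Soc., 1940.

\bibitem{Li} J.-L. Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, 1969.

\bibitem{MZ} P. Maillard and O. Zeitouni, Slowdown in branching Brownian motion with inhomogeneous variance, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 52 (2016), 1144--1160.

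\bibitem{MS1} M. Marcus and A. Shishkov, Fading absorption in non-linear elliptic equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 30 (2013), 315--336.

\bibitem{MS2} M. Marcus and A. E. Shishkov, Propagation of strong singularities in semilinear parabolic equations with degenerate absorption, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) 16 (2016), 1019--1047.

\bibitem{MV} M. Marcus and L. V\'eron, Initial trace of positive solutions to semilinear parabolic inequalities, \emph{Adv. Nonlinear Stud.} 2 (2002), 395--436.

\bibitem{NRR} J. Nolen, J.-M. Roquejoffre and L. Ryzhik, Power-like delay in time inhomogeneous Fisher--KPP equations, \emph{Comm. Partial Differential Equations} 40 (2015), 475--505.

\bibitem{DLMF} F. W. J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge Univ. Press, 2010.

\bibitem{vS} W. van Saarloos, Front propagation into unstable states, \emph{Phys. Rep.} 386 (2003), 29--222.

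\bibitem{SV} A. Shishkov and L. V\'eron, The balance between diffusion and absorption in semilinear parabolic equations, \emph{Rend. Lincei Mat. Appl.} 18 (2007), 59--96; arXiv:0805.3789.

\end{thebibliography}
\end{document}
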